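\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[left=1.1in,top=1in,right=1.1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
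\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}

\title{Uniform Bertini Theorems for Test Ideals and Counterexamples without Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bydlon showed that the test ideal of a pair $(\PP^n,\Delta)$ need not restrict to a general hyperplane. We show that restriction fails even without a boundary, on a normal hypersurface and for every ample base-point free linear system. We also show that the failure is bounded in terms of the dimension alone. On a smooth $n$-fold, $\tau(X,(n-1)\Delta)$ restricts into the test ideal of a general hyperplane section of $(X,\Delta)$, and for $n\geq3$ no multiple below $n/2$ has this property. On any normal $n$-fold, so does a power of $\tau(X,\Delta)$ whose exponent depends only on $n$.
\end{abstract}
\maketitle

\section{Introduction}\label{Sect:Intro}

Multiplier ideals in characteristic $0$ commute with restriction to a general hyperplane section $H$, and they do not change when $\epsilon H$ is added to the boundary for $0\le\epsilon<1$. Bydlon \cite{Byd} proved that both statements are false for test ideals in characteristic $p>0$. For $n\geq 3$ he found $\Q$-divisors $\Delta$ on $\PP^n$ with $\tau(\PP^n,\Delta)|_H\neq\tau(H,\Delta|_H)$ for a general hyperplane $H$. He asked whether this can happen without a boundary. One may also hope to repair the statement by using hypersurfaces of large degree. Our first result, Theorem \ref{thm:NoBoundary}, settles both points. Throughout, the ground field $k$ is algebraically closed of arbitrary characteristic $p>0$.

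\begin{theorem*}
For every $n\geq3$ and rational $\epsilon>0$ there are a normal hypersurface $X\subseteq\PP^{n+1}$ and a point of $X$ such that every reduced ample effective Cartier divisor $D$ on $X$ missing that point satisfies
$$\tau(X)\cdot\OO_D\neq\tau(D)\qquad\text{and}\qquad\tau(X)\neq\tau(X,\epsilon D).$$
\end{theorem*}

For pairs on $\PP^n$, one does not even have to avoid a point; see Theorem \ref{thm:Every}.

The main concern of this paper is how large the failure can be. Theorems \ref{thm:Smooth} and \ref{thm:Lower} determine this for smooth varieties, up to a factor of two.

\begin{theorem*}
Let $X\subseteq\PP^N$ be a smooth quasi-projective variety of dimension $n\geq2$, let $\Delta\geq0$ be a $\Q$-divisor, and let $Y$ be a general hyperplane section. Then
$$\tau(X,(n-1)\Delta)\cdot\OO_Y\subseteq\tau(Y,\Delta|_Y),$$
and $\tau(X,(n-1)\Delta)\subseteq\tau(X,\Delta+\epsilon Y)$ for all rational $0\leq\epsilon<1$.

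On the other hand, for every $n\geq3$ and rational $0<t<n/2$ there is a $\Q$-divisor $\Delta\geq 0$ on $\PP^n$ such that, for a general hyperplane $H$,
$$\tau(\PP^n,t\Delta)\cdot\OO_H\not\subseteq\tau(H,\Delta|_H).$$
\end{theorem*}

Bydlon's theorem is the case $t=1$ of the second statement. For $n=2$ the first statement gives the exact Bertini theorem, and for $n=3$ the multiple $2$ is the least integer that works.

When $X$ is singular, the first theorem shows that scaling $\Delta$ cannot be enough. A uniform statement nevertheless holds, with no condition on $K_X+\Delta$. It is proved as Theorem \ref{thm:Power}.

\begin{theorem*}
Let $X\subseteq\PP^N$ be a normal quasi-projective variety of dimension $n\geq2$, let $\Delta\geq0$ be a $\Q$-divisor, and let $Y$ be a general hyperplane section. Then
$$\tau(X,\Delta)^{(n-1)^2\,8^n}\cdot\OO_Y\subseteq\tau(Y,\Delta|_Y).$$
\end{theorem*}

The exponent is independent of $p$, of the singularities and of the embedding. We do not claim that it is optimal. When $\tau(X,\Delta)=\OO_X$, one recovers the Bertini theorem of Schwede and Zhang \cite{SZ} for hyperplane sections of strongly F-regular pairs, by a different proof. Section \ref{Sect:Questions} lists what remains open.

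\section{Background and Motivation}\label{Sect:Motiv}

\subsection{Test Ideals}

We write $q=p^e$ with $e>0$, and $\overline{\fa}$ for the integral closure of an ideal $\fa$. Let $X=\Spec R$ be a normal variety and $\Delta\geq0$ a $\Q$-divisor.

\begin{definition}
Call $\phi\in\Hom_R(F^e_*R,R)$ a \emph{$\Delta$-map} if it extends to a map $F^e_*R(\lceil(q-1)\Delta\rceil)\to R$. The (big) test ideal $\tau(X,\Delta)$ is the least nonzero ideal $J$ with $\phi(F^e_*J)\subseteq J$ for all $\Delta$-maps $\phi$.
\end{definition}

For $X$ merely reduced and $\Delta=0$, one replaces ``nonzero'' by ``contained in no minimal prime''. Test ideals localize, and they decrease as $\Delta$ increases. We use the following standard facts; see \cite{ST12} for a survey.

\begin{itemize}
\item[(T1)] If $0\neq c\in\tau(X,\Delta)$, then $\tau(X,\Delta)=\sum_{e,\phi}\phi(F^e_*cR)$, where $\phi$ runs over the $\Delta$-maps.
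\item[(T2)] Let $R$ be reduced and Gorenstein, and let $\phi$ generate $\Hom_R(F^e_*R,R)$ over $F^e_*R$. Then $\phi(F^e_*\tau(X))=\tau(X)$. If $R$ is also normal and $h\ne0$, then $\tau(X,\frac1q\Div h)=\phi(F^e_*h\,\tau(X))$ \cite{ST14}.
\item[(T3)] \cite{Fed} Let $R=S/I$, with $S$ a localization of a polynomial ring over $k$, and let $\Phi$ generate $\Hom_S(F^e_*S,S)$. The maps $F^e_*R\to R$ are exactly those induced by $\Phi(F^e_*g\cdot-)$ with $g\in I^{[q]}:I$. If $I$ is generated by a regular sequence $f_1,\dots,f_r$, then $I^{[q]}:I=\langle(f_1\cdots f_r)^{q-1}\rangle+I^{[q]}$.
\item[(T4)] The Jacobian ideal of a variety $X$ is contained in $\tau(X)$. This follows from the Lipman--Sathaye theorem; see \cite[\S3]{HH02} and \cite[\S2]{Tak}.
\item[(T5)] \cite{LS} If $X$ is smooth of dimension $d\ge1$, then $\overline{\fa^d}\subseteq\fa$ for every ideal $\fa$. This is the Brian\c{c}on--Skoda theorem.
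\end{itemize}

\subsection{Known Bertini Theorems}

The model statements for multiplier ideals are \cite[9.2.29 and 9.5.9]{Laz}. Musta\c{t}\u{a} and Yoshida \cite{MY} showed that test ideals need not restrict to the general fiber of a smooth family. Schwede and Zhang \cite{SZ} proved that strong F-regularity and sharp F-purity pass to general hyperplane sections, and asked the same of test ideals in \cite[Question 8.3]{SZ}. This is the question answered in \cite{Byd}.

Since then, Bertini theorems have been proved for F-signature and Hilbert--Kunz multiplicity \cite{CST}, and for varieties that are both F-rational and F-pure \cite{DPS}. Polstra and Simpson \cite{PS} recently constructed an F-rational ninefold in characteristic $2$, with a special embedding, whose general hyperplane section is not F-injective. Thus F-rationality can be lost altogether on a general section, whereas Theorem \ref{thm:Power} says that the test ideal shrinks by at most a bounded power.

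\section{Computation of Test Ideals for $(X,g^{\frac1q})$}\label{Sect:Comp}

Let $X=\Spec R$ be smooth with \'etale coordinates $x_1,\dots,x_n$, and put $\Lambda=\{0,\dots,q-1\}^n$. Every $g\in R$ has a unique expression
$$g=\sum_{\alpha\in\Lambda}s_\alpha^q\,x^\alpha .$$
The map $\Phi:F^e_*g\mapsto s_{(q-1,\dots,q-1)}$ generates $\Hom_R(F^e_*R,R)$. For an ideal $\fb$, put $\fb^{[1/q]}=\Phi(F^e_*\fb)$. This is the least ideal $\fa$ with $\fb\subseteq\fa^{[q]}$, and for a principal ideal it is $g^{[1/q]}=\langle s_\alpha\mid\alpha\in\Lambda\rangle$. By \cite{BMS08} and \cite[Lemma 2.1]{BMS09},
\begin{equation}\label{eq:root}
\tau(X,\tfrac1q\Div g)=g^{[1/q]},\qquad \tau(X,\lambda'\Div g)=\tau(X,\lambda\Div g)\ \text{ for }0\leq\lambda'-\lambda\ll1 .
\end{equation}

Let $\partial^{(\alpha)}$ denote the Hasse derivatives, so that $\partial^{(\alpha)}x^\beta=\binom\beta\alpha x^{\beta-\alpha}$. Put $\Diff^m_X(g)=\langle\partial^{(\alpha)}g\mid|\alpha|\leq m\rangle$. This is the ideal of coefficients of the $m$-jet of $g$, so it does not depend on the coordinates.

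\begin{proposition}\label{prop:Comp}
Let $Y=V(x_n)$.
\begin{enumerate}
\item[(a)] $(g^{[1/q]})^{[q]}=\langle\partial^{(\alpha)}g\mid\alpha\in\Lambda\rangle\supseteq\Diff^{q-1}_X(g)$.
\item[(b)] $g^{[1/q]}\cdot\OO_Y=\sum_{j<q}\big((\partial_n^{(j)}g)|_Y\big)^{[1/q]}$.
\item[(c)] The ideal $(x_n^{q-1}g)^{[1/q]}$ contains $x_n\cdot g^{[1/q]}$ and restricts to $(g|_Y)^{[1/q]}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\alpha\in\Lambda$ the operator $\partial^{(\alpha)}$ is linear over $q$-th powers, and the matrix $(\partial^{(\alpha)}x^\beta)_{\alpha,\beta\in\Lambda}$ is unitriangular. This gives (a). Write $\alpha=(\alpha',j)$. Then $(\partial_n^{(j)}g)|_Y=\sum_{\alpha'}s_{\alpha',j}^q\,x^{\alpha'}|_Y$, which gives (b). The ideal in (c) is generated by the $s_{\alpha',0}$ and the $x_ns_{\alpha',j}$ with $j>0$.
\end{proof}

\section{Uniform Bertini Theorems}\label{Sect:Uniform}

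\subsection{The Generic Hyperplane}

The statements of this section can be checked on a finite affine cover, so let $X$ be an affine, locally closed subvariety of $\A^N$. A general hyperplane $H$ has an equation
$$h=x_N-c_0-c_1x_1-\dots-c_{N-1}x_{N-1},$$
and we write $Y=X\cap H$. Treating the $c_i$ as indeterminates, let $K$ be an algebraic closure of $k(c_0,\dots,c_{N-1})$. Let $H_K$ and $Y_K$ be the resulting generic hyperplane and section. All transcendence degrees are over $k$.

\begin{lemma}\label{lem:Count}
If $H_K$ contains an affine subspace of dimension $w$ defined over a field $E$ with $k\subseteq E\subseteq K$, then $\trdeg E>w$.
\end{lemma}
\begin{proof}
The hyperplanes containing this subspace form a projective space of dimension $N-w-1$ defined over $E$. Hence $N\leq\trdeg E+N-w-1$.
\end{proof}

Let $\Omega$ be an algebraic closure of $K(\!(t)\!)$, with valuation $\nu$ and valuation ring $W$. The value group is $\Q$ and the residue field is $K$. For $\gamma\in W^N$, let $\bar\gamma\in K^N$ be its reduction. Let $E(\gamma)\subseteq K$ be the algebraic closure of the residue field of $\nu$ on $k(\gamma)$. Then $\trdeg E(\gamma)\leq\trdeg k(\gamma)$, with strict inequality if $\nu$ is nontrivial on $k(\gamma)$.

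For $\gamma\in Y_K(W)$ and an ideal $\fa$ on $Y_K$, let $\nu_\gamma(\fa)=\min_{u\in\fa}\nu(u(\gamma))$. By the valuative criterion \cite[\S6.8]{HS}, for which formal arcs suffice over an algebraically closed field,
$$\fb\subseteq\overline\fa\quad\Longleftrightarrow\quad\nu_\gamma(\fb)\geq\nu_\gamma(\fa)\ \text{ for all }\gamma\in Y_K(W).$$

All ideals compared below are fibers of ideals on the universal section, over an open subset of the space with coordinates $b_i=c_i^{1/q}$. For $(g|_H)^{[1/q]}$ with $g$ a polynomial, this holds because the generators $s_\alpha$ are polynomials in the $b_i$ and $x_i$. For $\Diff^m_Y(g|_Y)$ with $X$ smooth, it holds because relative jets commute with base change. Integral dependence descends along field extensions, and an equation of integral dependence spreads out. So a containment $\fb\subseteq\overline\fa$ on $Y_K$ implies the same containment on a general $Y$.

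\subsection{Smooth Varieties}

For $m=1$ in characteristic $0$, the next statement is a form of Teissier's idealistic Bertini theorem \cite{Tei}.

\begin{proposition}\label{prop:Diff}
Let $X$ be smooth of dimension $n$, let $g\in\OO(X)$, and let $m\geq0$. For general $H$,
$$\Diff^m_X(g)\cdot\OO_Y\subseteq\overline{\Diff^m_Y(g|_Y)}.$$
\end{proposition}
\begin{proof}
Suppose that some $\gamma\in Y_K(W)$ satisfies $\nu_\gamma(\Diff^m_X(g))<\nu_\gamma(\Diff^m_{Y_K}(g|_{Y_K}))$. Then $g\neq0$ and $\nu(g(\gamma))>0$. Thus either $\gamma$ does not dominate $X$, or $\nu$ is nontrivial on $k(\gamma)$. In both cases $\trdeg E(\gamma)\leq n-1$.

Choose \'etale coordinates on $X$ near $\bar\gamma$, defined over $k$. For a function $u$ let
$$T(u)=\sum_\alpha(\partial^{(\alpha)}u)(\gamma)\,y^\alpha\in W[\![y_1,\dots,y_n]\!].$$
The series $T(h)$ has no constant term. Its linear part has nonzero reduction $\ell$, because $Y_K$ is smooth by the classical Bertini theorem. So $W[\![y]\!]/(\langle y\rangle^{m+1}+\langle T(h)\rangle)$ is a free $W$-module. It is the module of $m$-jets of $Y_K$ at $\gamma$.

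Among the coefficients of $T(g)$ in degrees at most $m$, let $a$ be one of least valuation. Let $P\neq0$ be the reduction of the truncation of $T(g)/a$ in $K[y]/\langle y\rangle^{m+1}$. Its coefficients lie in $E(\gamma)$. By assumption, all coordinates of the $m$-jet of $g|_{Y_K}$ at $\gamma$ have valuation greater than $\nu(a)$. Therefore $P$ is a multiple of the reduction of $T(h)$, and $\ell$ divides the lowest nonzero homogeneous part of $P$.

Hence $\ell$ is defined over $E(\gamma)$ up to a scalar. So is the point $\bar\gamma$, and therefore so is the embedded tangent space of $Y_K$ at $\bar\gamma$. This is an affine subspace of $H_K$ of dimension $n-1$, contradicting Lemma \ref{lem:Count}.
\end{proof}

\begin{theorem}\label{thm:Smooth}
Let $X\subseteq\PP^N$ be a smooth quasi-projective variety of dimension $n\geq2$, and let $\Delta\geq0$ be a $\Q$-divisor. For a general hyperplane section $Y$ and all rational $0\leq\epsilon<1$,
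\begin{gather*}
\tau(X,(n-1)\Delta)\cdot\OO_Y\subseteq\tau(Y,\Delta|_Y)\subseteq\tau(X,\Delta)\cdot\OO_Y,\\
\tau(X,(n-1)\Delta)\subseteq\tau(X,\Delta+\epsilon Y)\subseteq\tau(X,\Delta).
\end{gather*}
\end{theorem}
\begin{proof}
The containments on the right are standard; the first follows from \eqref{eq:root} and Proposition \ref{prop:Comp}(b). Put $d=n-1$. Working locally, write $\Delta=\lambda\Div f$. By \eqref{eq:root} we may fix $q$ so that $g=f^{\lceil\lambda q\rceil}$ satisfies $\tau(X,d\Delta)=(g^d)^{[1/q]}$. Now take $H$ general, and put
$$\fa=(g|_Y)^{[1/q]}\subseteq\tau(Y,\Delta|_Y).$$
Propositions \ref{prop:Diff} and \ref{prop:Comp}(a) give $\Diff^{q-1}_X(g)\cdot\OO_Y\subseteq\overline{\fa^{[q]}}$. By the Leibniz rule and (T5) on $Y$,
$$\Diff_X^{q-1}(g^d)\cdot\OO_Y\subseteq\Diff_X^{q-1}(g)^d\cdot\OO_Y\subseteq\overline{(\fa^{[q]})^d}\subseteq\fa^{[q]}.$$
Near a point of $Y$ we may use $h$ as the last coordinate. Proposition \ref{prop:Comp}(b), applied to $g^d$, then gives $(g^d)^{[1/q]}\cdot\OO_Y\subseteq\fa$. This proves the first line.

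The second line is clear away from $Y$, so we work near a point of $Y$. Let $\fb=g^{[1/q]}$. As $H$ is general, $h$ is a nonzerodivisor modulo $\fb$. Choose a power $q'$ of $p$ with $\epsilon\leq1-\frac1{qq'}$, and put
$$J=(h^{qq'-1}g^{q'})^{[1/qq']}\subseteq\tau(X,\Delta+\epsilon Y).$$
By Proposition \ref{prop:Comp}(c), $h\fb\subseteq J\subseteq\fb$ and $J\cdot\OO_Y=\fa$. So any $u\in(g^d)^{[1/q]}\subseteq\fb$ can be written $u=u'+hu''$ with $u'\in J$. Then $hu''\in\fb$, so $u''\in\fb$ and $u\in J$.
\end{proof}

\subsection{Normal Varieties}

On a singular variety we lift to the ambient space by (T3). The following estimate is the main step. Here $\Lambda=\{0,\dots,q-1\}^N$.

\begin{proposition}\label{prop:Key}
Let $g\in k[x_1,\dots,x_N]$ and $1\le n\le N$. Suppose that $\partial^{(\alpha)}g$ vanishes on $X$ for all $\alpha\in\Lambda$ with $|\alpha|<(N-n)(q-1)$. Then for general $H$,
$$(g^{[1/q]})^{8^n}\cdot\OO_Y\subseteq\overline{(g|_H)^{[1/q]}\cdot\OO_Y}.$$
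\end{proposition}
\begin{proof}
Fix $\gamma\in Y_K(W)$, and put $A=\nu_\gamma\big((g|_{H_K})^{[1/q]}\big)$ and $B=\nu_\gamma(g^{[1/q]})$. We must show that $A\leq8^nB$, and we may assume $B<A$. Write
$$g(\gamma+y)=\sum_\alpha g_\alpha y^\alpha,\qquad g_\alpha=(\partial^{(\alpha)}g)(\gamma)\in W,$$
and for $r\geq0$ define
$$\psi(r)=\min_{\alpha\in\Lambda}\big(\nu(g_\alpha)+r|\alpha|\big).$$
This function is concave and piecewise linear, and $\psi(0)=qB$ by Proposition \ref{prop:Comp}(a). Away from its finitely many corners, put $\sigma(r)=(\psi(r)-r\psi'(r))/q$. This is a locally constant function.

\begin{claim}\label{claim}
If $r>0$ is not a corner of $\psi$, then $\sigma(r)\geq\min(r/2,A)$.
\end{claim}
\begin{proof}
We may assume that $r$ is rational. Suppose that $\sigma(r)<r/2$ and $\sigma(r)<A$. Every $\alpha\in\Lambda$ computing $\psi(r)$ has $|\alpha|=\mu:=\psi'(r)$ and $\nu(g_\alpha)=q\sigma(r)$. Fix one such index $\alpha_0$, and let $P\in K[y]$ be the reduction of
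$$\sum_{\alpha\in\Lambda,\ |\alpha|=\mu}(g_\alpha/g_{\alpha_0})\,y^\alpha .$$
Then $P$ is a form of degree $\mu$, and $P\notin\langle y\rangle^{[q]}$. We will attach to $P$ a linear subspace of $H_K$ that violates Lemma \ref{lem:Count}. The construction is a truncated version of the ridge of a cone, as in \cite{Gir}. Let $\ell$ be the linear part of $h$.

\smallskip
\emph{Step 1: $P\in\langle\ell\rangle+\langle y\rangle^{[q]}$.} Since $\gamma$ lies on $H_K$, the Taylor expansion of $g|_{H_K}$ at $\gamma$ is obtained from $g(\gamma+y)$ by eliminating $y_N$ with the relation $\ell=0$. By Proposition \ref{prop:Comp}(a) on $H_K$, the image of $g(\gamma+y)$ in
$$W[y]/(\langle\ell\rangle+\langle y\rangle^{[q]})=W[y_1,\dots,y_{N-1}]/\langle y_1^q,\dots,y_{N-1}^q\rangle$$
has all coefficients of valuation at least $qA>\nu(g_{\alpha_0})$. Take the part of degree $\mu$, divide by $g_{\alpha_0}$, and reduce.

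\smallskip
\emph{Step 2: the subspace.} For $\xi\in K^N$ write $P(y+u\xi)=\sum_ju^jD_\xi^{(j)}P$, and let
$$L=\{\xi\in K^N\mid P(y+u\xi)\equiv P(y)\bmod u^{q/p+1}\}.$$
This set is closed under sums and scalar multiples, so it is a linear subspace. For $|\beta|=\mu-j$, the coefficient of $y^\beta$ in $D^{(j)}_\xi P$ is $(\partial^{(\beta)}P)(\xi)$. Hence $L$ is the common zero set of the forms
\begin{equation}\label{eq:forms}
\partial^{(\beta)}P,\qquad\beta\in\Lambda,\quad1\leq\mu-|\beta|\leq q/p .
\end{equation}

We check that $\ell$ vanishes on $L$. Suppose $\xi\in L$ and $\ell(\xi)=1$. For $0<j<q$, choose $p^i\le q/p$ corresponding to a nonzero base $p$ digit of $j$. Then $D_\xi^{(j)}$ is a scalar multiple of $D_\xi^{(j-p^i)}D_\xi^{(p^i)}$, so it kills $P$. Thus $P(y+u\xi)\equiv P(y)$ modulo $u^q$. Setting $u=-\ell(y)$ gives
$$P(y)\equiv P(y-\ell(y)\xi)\mod\langle y\rangle^{[q]}.$$
The substitution $y\mapsto y-\ell(y)\xi$ kills $\ell$ and maps $\langle y\rangle^{[q]}$ into itself. Step 1 now gives $P\in\langle y\rangle^{[q]}$, which is false. So $\bar\gamma+L\subseteq H_K$. Let $s\geq1$ be the codimension of $L$ in $K^N$.

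\smallskip
\emph{Step 3: lifting the equations of $L$ to polynomials over $k$.} Choose $\rho\in W$ with $\nu(\rho)=r$. Let $\beta\in\Lambda$ with $0\leq j:=\mu-|\beta|\leq q/p$. We claim that
\begin{equation}\label{eq:lift}
\frac{(\partial^{(\beta)}g)(\gamma+\rho y)}{g_{\alpha_0}\rho^{j}}\quad\text{lies in $W[y]$ and reduces to }\partial^{(\beta)}P .
\end{equation}
The numerator is $\sum_\alpha\binom\alpha\beta g_\alpha\rho^{|\alpha|-|\beta|}y^{\alpha-\beta}$, and the denominator has valuation $q\sigma(r)+jr=\psi(r)-r|\beta|$. For $\alpha\in\Lambda$, the valuation of $g_\alpha\rho^{|\alpha|-|\beta|}$ is at least this number, with equality exactly when $\alpha$ computes $\psi(r)$. These terms contribute $\partial^{(\beta)}P$. If instead some $\alpha_i\geq q$ and $\binom\alpha\beta\neq0$ in $k$, then $\alpha_i-\beta_i\geq q$ by Lucas's theorem. Such a term has valuation at least $qr$, and $qr>q\sigma(r)+jr$ because $\sigma(r)<r/2$ and $j\leq q/2$. This proves \eqref{eq:lift}.

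Let $M=(q/p)!$. For $\beta$ as in \eqref{eq:forms}, with $j=\mu-|\beta|$, put
$$G_\beta=(\partial^{(\beta)}g)^{M/j}\,(\partial^{(\alpha_0)}g)^{M-M/j}\in k[x].$$
For a $k$-linear combination $G$ of the $G_\beta$, write $\widetilde G=G(\gamma+\rho y)/(g_{\alpha_0}\rho)^M$. By \eqref{eq:lift}, $\widetilde G_\beta$ lies in $W[y]$ and reduces to $(\partial^{(\beta)}P)^{M/j}$. These reductions are forms of degree $M$ whose common zero set is $L$. As $k$ is infinite, there are $k$-linear combinations $G_1,\dots,G_s$ of the $G_\beta$ such that the reductions of $\widetilde G_1,\dots,\widetilde G_s$ cut out a cone of codimension $s$.

\smallskip
\emph{Step 4: a nearby point of small transcendence degree.} Choose linear forms $\ell_{s+1},\dots,\ell_N\in K[y]$ that complete these reductions to a homogeneous system of parameters. The coefficients of the $\widetilde G_i$ lie in a complete discrete valuation ring $W_0\subseteq W$ that is finite over $K[\![t]\!]$. Let $\pi$ be its uniformizer. Then
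$$\pi,\ \widetilde G_1,\dots,\widetilde G_s,\ \ell_{s+1},\dots,\ell_N$$
is a system of parameters of the regular local ring $W_0[y]_{\langle\pi,y\rangle}$. So the quotient of $W_0[\![y]\!]$ by the $\widetilde G_i$ and the $\ell_i$ is nonzero, finite and flat over $W_0$. It therefore has a local $W_0$-algebra map to $W$. This gives a common zero $\eta\in W^N$ of the $\widetilde G_i$ with $\bar\eta=0$.

All minimal primes of $\langle\widetilde G_1,\dots,\widetilde G_s\rangle$ in $W_0[y]_{\langle\pi,y\rangle}$ have height $s$. Hence $V(G_1,\dots,G_s)\subseteq\A^N_\Omega$ has dimension $N-s$ at the point $\gamma'=\gamma+\rho\eta$. The $G_i$ have coefficients in $k$, so they vanish on the $k$-Zariski closure of $\gamma'$. It follows that
$$\trdeg E(\gamma')\leq\trdeg k(\gamma')\leq N-s=\dim L .$$

On the other hand, $\bar\gamma$ is also the reduction of $\gamma'$, so it has coordinates in $E(\gamma')$. By \eqref{eq:lift} with $j=0$, the coefficient of $y^\beta$ in $P$ is the residue of $(\partial^{(\beta)}g)(\gamma')/(\partial^{(\alpha_0)}g)(\gamma')$. So $P$ is defined over the algebraically closed field $E(\gamma')$, and hence so is $\bar\gamma+L$. This contradicts Lemma \ref{lem:Count}.
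\end{proof}

We return to the proposition. The hypothesis on $g$ gives
$$(N-n)(q-1)r\leq\psi(r)\leq qB+N(q-1)r .$$
The derivative of $\psi(r)/(qr)$ is $-\sigma(r)/r^2$. Let $B<B'<A$. Integrating from $2B'$ to $\infty$ and using Claim \ref{claim}, we get
$$\frac12+n\ \geq\ \int_{2B'}^\infty\frac{\sigma(r)}{r^2}\,dr\ \geq\ \int_{2B'}^\infty\frac{\min(r/2,A)}{r^2}\,dr\ =\ \frac12\log\frac A{B'}+\frac12 .$$
Thus $A$ is finite and $A\leq\exp(2n)B'\leq8^nB'$. Now let $B'$ decrease to $B$.
\end{proof}

To remove the integral closure we need a substitute for (T5) on a singular variety. The proof combines the Brian\c{c}on--Skoda argument of \cite{HH90} with the determinant trick that Huneke used for strong test ideals \cite{Hun}.

\begin{lemma}\label{lem:BS}
Let $Y$ be a normal variety of dimension $d\geq1$, let $\Gamma\geq0$ be a $\Q$-divisor, and let $\tau=\tau(Y,\Gamma)$. Then $(\overline\tau)^{d^2}\subseteq\tau$.
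\end{lemma}
\begin{proof}
Work in the local ring $R$ at a closed point. The residue field is infinite, so $\tau$ has a reduction $J=\langle a_1,\dots,a_d\rangle\neq0$. Let $u\in(\overline\tau)^d\subseteq\overline{J^d}$. There is $c'\neq0$ with $c'u^q\in J^{dq}\subseteq J^{[q]}$ for all $q$. Fix $0\neq c\in\tau$. For every $\Gamma$-map $\phi$,
$$u\,\phi(F^e_*c'cR)=\phi(F^e_*u^qc'cR)\subseteq J\,\phi(F^e_*cR)\subseteq J\tau .$$
By (T1) we get $u\tau\subseteq J\tau$, and in particular $uJ\subseteq\tau J$.

Given $u_1,\dots,u_d\in(\overline\tau)^d$, write $u_ia_i=\sum_jt_{ij}a_j$ with $t_{ij}\in\tau$. Since $R$ is a domain, $\det(u_i\delta_{ij}-t_{ij})=0$. Expanding the determinant shows that $u_1\cdots u_d\in\tau$.
\end{proof}

\begin{theorem}\label{thm:Power}
Let $X\subseteq\PP^N$ be a normal quasi-projective variety of dimension $n\geq2$, and let $\Delta\geq0$ be a $\Q$-divisor. For a general hyperplane section $Y$,
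$$\tau(X,\Delta)^{8^n}\cdot\OO_Y\subseteq\overline{\tau(Y,\Delta|_Y)}\qquad\text{and}\qquad\tau(X,\Delta)^{(n-1)^28^n}\cdot\OO_Y\subseteq\tau(Y,\Delta|_Y).$$
\end{theorem}
\begin{proof}
A general $Y$ is a normal variety \cite{Sei}, and $X$ is smooth at its points of codimension one, so $\Delta|_Y$ is defined. By Lemma \ref{lem:BS} it suffices to prove the first containment. We may assume $X=\Spec R$ with $R=S/I$, where $S$ is $k[x_1,\dots,x_N]$ with one element inverted.

We first find a test element that works for all general $Y$ at once. Choose $0\neq a\in R$ such that $R[1/a]$ is smooth and $\Div a\geq\Delta$. Over a dense open set of hyperplanes, the universal section is smooth where $a\neq0$, so its relative Jacobian ideal contains a power $a^j$. By (T4), $a^j|_Y\in\tau(Y)$ for general $Y$. Enlarge $j$ so that also $a^j\in\tau(X)$.

For any map $\phi:F^e_*R\to R$, the map $\phi(F^e_*a^{q-1}\cdot-)$ is a $\Delta$-map. So the ideal $\tau(X,\Delta):a$ is preserved by every $\phi$, and therefore $a\,\tau(X)\subseteq\tau(X,\Delta)$. The same holds on $Y$. Hence $c=a^{j+1}$ satisfies $c\in\tau(X,\Delta)$ and $c|_Y\in\tau(Y,\Delta|_Y)$ for general $Y$.

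By (T1), $\tau(X,\Delta)$ is a finite sum of ideals $\fb_i=\phi_i(F^{e_i}_*cR)$, with each $\phi_i$ a $\Delta$-map. Since $(\sum\fb_i)^m\subseteq\overline{\sum\fb_i^m}$ for all $m$, we may treat a single $\fb=\phi(F^e_*cR)$. By (T3), the map $\phi(F^e_*c\cdot-)$ is induced by $\Phi(F^e_*g\cdot-)$ for some $g\in I^{[q]}:I$. After multiplying $\phi$ by a unit, $g$ is a polynomial, and $\fb=g^{[1/q]}R$.

Near a smooth point of $X$, (T3) gives $g\in I^{(N-n)(q-1)}+I^{[q]}$. For $\alpha\in\Lambda$, the operator $\partial^{(\alpha)}$ preserves $I^{[q]}$ and lowers the $I$-adic order by at most $|\alpha|$. So if $|\alpha|<(N-n)(q-1)$, then $\partial^{(\alpha)}g$ vanishes on a dense open subset of $X$, hence on $X$. Thus Proposition \ref{prop:Key} applies to $g$.

It remains to see that $(g|_H)^{[1/q]}\cdot\OO_Y\subseteq\tau(Y,\Delta|_Y)$. The map $\phi(F^e_*h^{q-1}\cdot-)$ induces a map $\phi_Y:F^e_*\OO_Y\to\OO_Y$. At a codimension one point of $Y$, the divisor $\lceil(q-1)\Delta\rceil$ has a local equation $\delta$, and $\phi=\phi'(F^e_*\delta\cdot-)$ for some $\phi'$. Then $\phi_Y=\phi'_Y(F^e_*\delta|_Y\cdot-)$ and $\Div(\delta|_Y)\geq\lceil(q-1)\Delta|_Y\rceil$. As $Y$ is normal, $\phi_Y$ is a $\Delta|_Y$-map. By Proposition \ref{prop:Comp}(c),
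$$(g|_H)^{[1/q]}\cdot\OO_Y=(h^{q-1}g)^{[1/q]}\cdot\OO_Y=\phi_Y(F^e_*c\,\OO_Y)\subseteq\tau(Y,\Delta|_Y).$$
This completes the proof.
\end{proof}

\section{Examples and Counterexamples}\label{Sect:CountEx}

In this section $n\geq3$ and $d=n-1$, and $\A^n=\Spec R$ with $R=k[x_1,\dots,x_d,z]$. We begin by showing that the constants of Section \ref{Sect:Uniform} must grow at least linearly with $n$.

\begin{theorem}\label{thm:Lower}
For every rational $0<t<n/2$ there is a $\Q$-divisor $\Delta\geq0$ on $\PP^n$ such that, for a general hyperplane $H$,
$$\tau(\PP^n,t\Delta)\cdot\OO_H\not\subseteq\tau(H,\Delta|_H).$$
If $t$ is an integer, then also $\tau(\PP^n,\Delta)^t\cdot\OO_H\not\subseteq\tau(H,\Delta|_H)$.
\end{theorem}
\begin{proof}
After increasing $t$ we may assume that $t=m/Q$, where $Q$ is a power of $p$. If $t$ is an integer we take $Q=1$. Choose $s$ so large that
$$j:=ms+d(m-1)<\frac{nsQ-d}2=\frac{d(sQ-1)}2+\frac{sQ}2 .$$
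Let $w_0,\dots,w_d$ be general forms of degree $s$ in $C=k[x_1,\dots,x_d]$, and put $J=\langle w_0^Q,\dots,w_d^Q\rangle$.

The ring $C/\langle w_1^Q,\dots,w_d^Q\rangle$ has Hilbert series $\sum a_iu^i=(1+u+\dots+u^{sQ-1})^d$. The $a_i$ are symmetric about $d(sQ-1)/2$, and since $d\geq2$ they increase strictly from $i=0$ up to this center. Now $j$ is closer to the center than $j-sQ$ is, and $0\le j\leq d(sQ-1)$. Hence $\dim(C/J)_j\geq a_j-a_{j-sQ}>0$. Every monomial of degree $j$ is divisible by the $m$-th power of a monomial of degree $s$. So there is a monomial $v$ of degree $s$ with $v^m\notin J$.

For $b\in k^{d+1}$ put $J_b=\langle(w_i+b_iv)^Q\mid0\leq i\leq d\rangle$. As the $w_i$ are general, $\dim(J_b)_{ms}\leq\dim J_{ms}$ for all $b$. The dimension of $(J_b)_{ms}+kv^m$ is lower semicontinuous in $b$. Therefore $v^m\notin J_b$ for general $b$.

Choose $q>\max(m,Q)$, put
$$G=w_0^q+x_1w_1^q+\dots+x_dw_d^q+zv^q,$$
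and let $\Delta$ be the closure in $\PP^n$ of $\frac Qq\Div G$. On the hyperplane $H$ defined by $z=b_0^q+\sum b_i^qx_i$ we have
$$G|_H=(w_0+b_0v)^q+\sum_{i=1}^dx_i(w_i+b_iv)^q .$$
Since $Q<q$, it follows that $\tau(H,\Delta|_H)=(G^Q|_H)^{[1/q]}=J_b$ on this chart. Since $m<q$, the coefficient of the basis element $z^m$ in $G^m$ is $(v^m)^q$. So $v^m\in(G^m)^{[1/q]}=\tau(\A^n,t\Delta)$. Finally, if $Q=1$ then $v\in\tau(\A^n,\Delta)$, so $v^m\in\tau(\A^n,\Delta)^t$.
\end{proof}

It was suggested in \cite[Section 5]{Byd} that restriction might hold in small degree. For the degree of the $\Q$-divisor $\Delta$ and $n\geq4$, the threshold is $2$.

\begin{corollary}\label{cor:Degree}
If $\Delta\geq0$ is a $\Q$-divisor on $\PP^n$ with $\deg\Delta<2$, then $\tau(\PP^n,\Delta)\cdot\OO_H=\tau(H,\Delta|_H)$ for a general hyperplane $H$. For $n\geq4$, this fails for divisors of degree arbitrarily close to $2$.
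\end{corollary}
\begin{proof}
Let $\deg\Delta<2$. By \eqref{eq:root}, on each standard chart both test ideals have the form $g^{[1/q]}$ with $\deg g<2q$. So both sides of the equality are generated by polynomials of degree at most one, and hence are radical. They have the same radical by Theorems \ref{thm:Smooth} and \ref{thm:Power}.

If $n\geq4$, choose linearly independent quadrics $w_0,\dots,w_d,v\in C$ and form $G$ as above. Then $\Delta=\frac1q\Div G$ has degree $2+\frac1q$. Its test ideal contains $v$, while $\tau(H,\Delta|_H)=\langle w_i+b_iv\mid 0\le i\le d\rangle$ does not.
\end{proof}

We turn to hypersurfaces of arbitrary degree. The polynomial $g^{q-1}$ in the next lemma has a leading form of the shape introduced in \cite[Section 4]{Byd}. The new point is that the obstruction applies to every function $h$ that vanishes somewhere on the line $V(x_1,\dots,x_d)$.

\begin{lemma}\label{lem:Line}
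Let $\fp=\langle x_1,\dots,x_d\rangle$, and let $g\in R$ satisfy
$$g\equiv x_1\cdots x_d\,(x_1^q+zx_2^q)\mod\fp^{q+n}.$$
Let $\fm\supseteq\fp$ be a maximal ideal, and let $h\in\fm$. After localizing at $\fm$, the ideal $(g^{q-1})^{[1/q]}$ is contained in neither of
$$I_1=(g^{q-1}\fm)^{[1/q]}+\fp^q,\qquad I_2=\big(g^{q-1}(\langle h^{q-1}\rangle+\fp)\big)^{[1/q]}+\fp^q+\langle h\rangle .$$
\end{lemma}
\begin{proof}
Write $\fm=\fp+\langle u\rangle$ with $u=z-b^q$ and $b\in k$. Put $m_j=(x_1+bx_2)^{q-1-j}x_2^j$ for $0\leq j<q$. The $m_j$ generate $\langle x_1,x_2\rangle^{q-1}$, and they are linearly independent in $\fp^{q-1}/\fm\fp^{q-1}$. The part of $g^{q-1}$ of lowest degree in $x$ is
$$(x_1\cdots x_d)^{q-1}\sum_{j=0}^{q-1}(-1)^jm_j^q\,u^j .$$
Let $\Phi$ be the map of Section \ref{Sect:Comp} for the coordinates $x_1,\dots,x_d,u$, and let $\Phi_u$ be the one for $k[u]$. The map $\Phi$ sends $x$-degree $\delta$ to $x$-degree $(\delta-d(q-1))/q$. So for all $r\in R$,
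$$\Phi(F^e_*g^{q-1}r)\equiv\sum_{j=0}^{q-1}(-1)^jm_j\,\Phi_u(F^e_*u^jr|_{x=0})\mod\fp^q .$$
The right side equals $\pm m_j$ for $r=u^{q-1-j}$. It is zero for $r\in\fp$, and it lies in $u\fp^{q-1}$ for $r\in\langle u^q\rangle$. In particular $(g^{q-1})^{[1/q]}+\fp^q$ contains every $m_j$, and it suffices to show that neither $I_1$ nor $I_2$ contains all the $m_j$.

We have $I_1\subseteq\langle m_0,\dots,m_{q-2}\rangle+\fm\fp^{q-1}$, so $m_{q-1}\notin I_1$.

Suppose $h\notin\fp$. Since $h^{q-1}\in\langle u^{q-1}\rangle+\fp$, we have $I_2\subseteq\langle m_0\rangle+\fm\fp^{q-1}+\langle h\rangle$. As $\fp^{q-1}$ is primary, $\langle h\rangle\cap\fp^{q-1}=h\fp^{q-1}\subseteq\fm\fp^{q-1}$. So $m_{q-1}\notin I_2$.

Suppose $h\in\fp$. Then $I_2=\fp^q+\langle h\rangle$. If this ideal contained $x_1^{q-1}$ and $x_2^{q-1}$, then $h\neq0$ and the initial form of $h$ in $k(z)[x_1,\dots,x_d]$ would divide both. That form has positive degree, so this is impossible.
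\end{proof}

\begin{theorem}\label{thm:Every}
On $\PP^n$ with coordinates $T,z,x_1,\dots,x_d$, let
$$\Delta=\tfrac{q-1}q\Div\big(x_1\cdots x_d\,(Tx_1^q+zx_2^q)\big).$$
Then $\tau(\PP^n,\Delta+\epsilon D)\neq\tau(\PP^n,\Delta)$ for every hypersurface $D$ and every rational $\epsilon\geq1/q$. Moreover, $\tau(\PP^n,\Delta)\cdot\OO_D\neq\tau(D,\Delta|_D)$ for every normal hypersurface $D$ not contained in the support of $\Delta$.
\end{theorem}
\begin{proof}
The hypersurface $D$ meets the line $V(x_1,\dots,x_d)$. The exchange of $(T,x_1)$ with $(z,x_2)$ preserves $\Delta$, so we may assume that they meet at a point $\fm$ of the chart $T=1$. There write $D=\Div h$ and $\Delta=\frac{q-1}q\Div g$ with $g=x_1\cdots x_d(x_1^q+zx_2^q)$. By \eqref{eq:root}, we have $\tau(\A^n,\Delta)=(g^{q-1})^{[1/q]}$ and $\tau(\A^n,\Delta+\epsilon D)\subseteq(g^{q-1}h)^{[1/q]}\subseteq I_1$. By (T2) and (T3),
$$\tau(D,\Delta|_D)\subseteq(h^{q-1}g^{q-1})^{[1/q]}\cdot\OO_D\subseteq I_2\cdot\OO_D .$$
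Both statements now follow from Lemma \ref{lem:Line}.
\end{proof}

Passing to an inseparable cover removes the boundary. This gives a negative answer to the final question of \cite{Byd}.

\begin{theorem}\label{thm:NoBoundary}
In $\PP^{n+1}$ with coordinates $T,z,x_1,\dots,x_d,w$, the hypersurface
$$X:\quad T^nw^q=x_1\cdots x_d\,(Tx_1^q+zx_2^q)+x_1^{q+n}$$
is a normal variety containing the line $Z=V(x_1,\dots,x_d,w)$. Let $D$ be an effective Cartier divisor on $X$ that meets $Z\setminus V(T)$. Then $\tau(X,\epsilon D)\neq\tau(X)$ for all rational $\epsilon\geq1/q$. If $D$ is reduced, then
$$\tau(X)\cdot\OO_D\neq\tau(D).$$
In particular, this applies to every ample $D$ missing the point $Z\cap V(T)$.
\end{theorem}
\begin{proof}
The last sentence holds because an ample divisor meets $Z$. On the chart $T=1$, write $X=\Spec S/\langle f\rangle$, where
$$S=R[w],\qquad f=w^q-g,\qquad g=x_1\cdots x_d\,(x_1^q+zx_2^q)+x_1^{q+n}.$$
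This chart is finite over $\A^n$, and its singular points lie over the zeros of $dg$. The derivative $\partial g/\partial z=x_1\cdots x_d\,x_2^q$ vanishes only on the hyperplanes $V(x_i)$, and $\partial g/\partial x_i$ does not vanish identically on $V(x_i)$. So the chart is regular in codimension one. The divisor $X\cap V(T)$ has the reduced equation $x_1(zx_2^{q+1}x_3\cdots x_d+x_1^{q+d})$, so $X$ is smooth at its generic points as well. By Serre's criterion $X$ is normal. Being connected, it is a variety.

Let $\ft\subseteq S$ be the preimage of $\tau(X)$. Choose a point of $D\cap Z$ in this chart, lying over the maximal ideal $\fm\supseteq\fp$ of $R$. For $r\in S$, let $r_*\in R$ be the coefficient of $w^{q-1}$. Since $f^{q-1}\equiv g^{q-1}$ modulo $w^q$, the maps of Section \ref{Sect:Comp} for $S$ and $R$ satisfy
\begin{equation}\label{eq:modw}
\Phi_S(F^e_*f^{q-1}r)\equiv\Phi_R(F^e_*g^{q-1}r_*)\mod w .
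\end{equation}

By (T2) and (T3), $\ft=(f^{q-1}\ft)^{[1/q]}+\langle f\rangle$. Since $g\in\fp^{[q]}$, we have $f^{q-1}\in(\langle w^{q-1}\rangle+\fp S)^{[q]}$, and therefore
\begin{equation}\label{eq:upper}
\ft\subseteq\langle w^{q-1}\rangle+\fp S .
\end{equation}
However, $\ft$ is not contained in $\fn=\langle w^q\rangle+\fm S$. Indeed, choose $0\neq a\in\ft\cap R$, which exists because $S/\langle f\rangle$ is a domain finite over $R$. For every power $q'$ of $p$ we have $(af^{q'-1})^{[1/q']}\subseteq\ft$. So $\ft\subseteq\fn$ would give $af^{q'-1}\in\fn^{[q']}$. Taking the coefficient of $w^{q(q'-1)}$ would then give $a\in\fm^{[q']}$ for all $q'$, which is absurd.

Together with \eqref{eq:upper}, this shows that some $r\in\ft$ has $r_*\notin\fm$. Apply \eqref{eq:modw} to the $R$-multiples of $r$. We find that the image of $\ft$ in $(S/\langle w\rangle)_\fm=R_\fm$ contains $(g^{q-1})^{[1/q]}$.

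Let $h\in S$ be a local equation of $D$ at the chosen point, and let $h_0\in\fm$ be its image modulo $w$. Form $I_1$ and $I_2$ as in Lemma \ref{lem:Line}, using $h_0$. By that lemma, the image of $\ft$ in $R_\fm$ lies in neither of them. Note that $f$ maps to $-g\in\fp^q$, and that \eqref{eq:upper} gives
\begin{equation}\label{eq:star}
(h^jr)_*\in\langle h_0^j\rangle+\fp\qquad\text{for all }r\in\ft\text{ and }j\geq1 .
\end{equation}

By (T2) and (T3), the preimage of $\tau(X,\frac1qD)$ is locally $(f^{q-1}h\,\ft)^{[1/q]}+\langle f\rangle$. By \eqref{eq:modw} and \eqref{eq:star} it maps into $I_1$. So $\tau(X,\epsilon D)\subseteq\tau(X,\frac1qD)\subsetneq\tau(X)$.

Finally, suppose that $D$ is reduced and $\tau(D)=\tau(X)\cdot\OO_D$. Applying (T2) and (T3) to $D$, we get locally
$$\ft\subseteq(f^{q-1}h^{q-1}\ft)^{[1/q]}+\langle f,h\rangle .$$
By \eqref{eq:modw} and \eqref{eq:star} the right side maps into $I_2$. This is a contradiction.
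\end{proof}

The bound $n\geq3$ is best possible, since a general hyperplane section of a normal surface is smooth and misses the singular points.

\section{Further Questions}\label{Sect:Questions}

Theorems \ref{thm:Smooth} and \ref{thm:Lower} show that the multiple of $\Delta$ needed on a smooth $n$-fold grows linearly in $n$. They leave a gap between $n/2$ and $n-1$, which we have not been able to close.

\begin{Question}
What is the infimum of the numbers $t$ such that $\tau(X,t\Delta)\cdot\OO_Y\subseteq\tau(Y,\Delta|_Y)$ for all smooth $n$-folds $X$, all $\Delta$ and general $Y$? Does it depend on $p$?
\end{Question}

For powers the gap is wider. For $n\geq3$, the least exponent that works in the second containment of Theorem \ref{thm:Power} lies between $\lceil n/2\rceil$ and $(n-1)^28^n$. The exponential factor comes from integrating the estimate of Claim \ref{claim}, and we know no example in which it is needed.

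\begin{Question}
Does Theorem \ref{thm:Power} hold with an exponent that is linear in $n$?
\end{Question}

Lastly, Theorem \ref{thm:NoBoundary} shows that Theorem \ref{thm:Smooth} does not extend to all normal varieties. We do not know whether it extends to strongly F-regular ones.

\end{document}
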